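# The (−1,1)-monster is the free strongly (−1,1)-algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove Pchelintsev's conjecture that, in characteristic 0, all identities of the prime (−1,1)-monster follow from $(x,y,y)=0$ and $[[x,y],z]=0$. The proof embeds the free strongly (−1,1)-algebra in an algebra of differential polynomials. It follows that all prime nonassociative (−1,1)-algebras have the same identities. We also compute the Hilbert series and codimensions of the free algebra, and answer two questions of Pchelintsev and Shestakov about the Jordan monster.

## 1. Introduction

The ground field $\Phi$ has characteristic 0. An algebra is *strongly (−1,1)* if it satisfies
$$(x,y,y)=0,\qquad [[x,y],z]=0, \tag{1}$$
where the brackets denote the associator and the commutator. Let $\mathcal{S}t$ be the variety of these algebras.

### Previous results

Pchelintsev [P1] constructed a prime degenerate (−1,1)-algebra, now called the *(−1,1)-monster*. It is the free algebra of countable rank in the variety $\mathcal V_0\subseteq\mathcal St$ generated by an auxiliary algebra $A_0$. Shestakov [Sh] gave another construction, using superalgebras of vector type. The strongest results I know on the identities of these algebras are due to Pchelintsev and Shestakov.

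* **[PS, Theorem A].** The variety $\mathcal V_0$ is also generated by each of the following: the (−1,1)-Grassmann algebra, the Grassmann envelope of the (−1,1)-superalgebra of vector fields on a line, and the Grassmann envelope of any simple nonassociative (−1,1)-superalgebra.
* **[PS, Theorem B(a)].** Every variety of (−1,1)-algebras containing a prime nonassociative algebra contains $\mathcal V_0$.
* **[PS, Theorem C and Proposition 8.5].** The variety $J\mathcal V_0$ of the Jordan monster is generated by the symmetrized algebra $A_0^{(+)}$. It is contained in the variety $\mathcal V_{Skos}$ generated by Skosyrskii's Jordan algebra.

These results do not determine the identities of $\mathcal V_0$. Sections 8 and 9 of [PS] leave the following questions open.

1. Is $\mathcal V_0=\mathcal St$, as Pchelintsev conjectured?
2. Is $J\mathcal V_0=\mathcal V_{Skos}$?
3. Does every algebra in $J\mathcal V_0$ embed in $A^{(+)}$ for some $A\in\mathcal V_0$?

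I know of no later answer to these questions. The subsequent paper [P2] concerns primeness of ideals and overalgebras of Jordan monsters.

### New results

Let $V$ be a vector space with basis $x_1,x_2,\dots$, and let $F$ be the free strongly (−1,1)-algebra on this basis, with a unit adjoined. Let $\Gamma$ be the free supercommutative algebra on even generators $x_i^{(k)}$ and odd generators $dx_i^{(k)}$, $k\ge0$. It has an even derivation $f\mapsto f'$, which raises $k$ by one, and an odd derivation $d$ with $d^2=0$. The two derivations commute. On the even part $\Gamma_{\bar0}$ put
$$f*g=fg+2(df)'\,dg+df\,(dg)'.$$

**Theorem 1.** *The map $x_i\mapsto x_i$ extends to an embedding $\phi:F\to(\Gamma_{\bar0},*)$. Consequently:*

*(a) $\mathcal V_0=\mathcal St$. Thus (1) is a basis of identities for every algebra in Theorem A of [PS].*

*(b) The identities (1) are a basis of identities for every prime nonassociative (−1,1)-algebra.*

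*(c) The free strongly (−1,1)-algebra of countable rank is the (−1,1)-monster. In particular, it is prime.*

Below, $s_\lambda$ is a Schur function and $[q^n]$ extracts the coefficient of $q^n$.

**Theorem 2.** *Put $\Pi(q)=\prod_{k\ge1}(1+q^{2k+1})^{-1}$. The multigraded Hilbert series of $F$ is*
$$[q^0]\left(\Pi(q)\prod_i\prod_{k\ge0}\frac{1+t_iq^{2k-1}}{1-t_iq^{2k}}\right)-\prod_i\frac1{1-t_i}\sum_{r\ge1}s_{(2,1^{2r-2})}(t).$$
*For $n\ge2$, its multilinear component of degree $n$ has dimension*
$$c_n=[q^n]\frac{\Pi(q)}{(1-q)^n}-(n-2)2^{n-2}-1.$$
*The sequence $c_1,c_2,\dots$ begins $1,2,6,22,85,336,1323$, and $c_n\sim \Pi(\tfrac12)\,4^n/(2\sqrt{\pi n})$.*

**Theorem 3.** *(a) $J\mathcal V_0=\mathcal V_{Skos}$.*

*(b) Some finite-dimensional nilpotent algebra in $J\mathcal V_0$ does not embed in $A^{(+)}$ for any strongly (−1,1)-algebra $A$.*

### Method

We filter $F$ by the number of commutators. The associated graded algebra is commutative and associative (§2), and differential monomials of weight zero can be evaluated in it (§3). In §§4–5 we determine the relations that these monomials satisfy in $\Gamma$. In §6 we show that those relations already hold in the graded algebra.

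The use of weighted differential monomials is modelled on the description of free Novikov algebras in [DL]. Treating skew-symmetric variables as a single odd variable is the superalgebra technique used in [PS].

### The algebra $(\Gamma_{\bar0},*)$ lies in $\mathcal V_0$

For a supercommutative differential algebra $H$, let $\mathcal E(H)=H_{\bar0}\oplus H_{\bar1}$, with product
$$(a,\theta)*(b,\eta)=(ab+2\theta'\eta+\theta\eta',\ a\eta+b\theta).$$
If $G$ is the infinite Grassmann algebra, then $\mathcal E(G[t])$ is the Grassmann envelope of the simple superalgebra $B(\Phi[t],\frac d{dt},0)$ of [PS, §2.1]. It therefore lies in $\mathcal V_0$.

Superalgebra homomorphisms $\Gamma\to G$ separate elements. By Taylor's formula, so do differential homomorphisms $\Gamma\to G[t]$. Hence $\mathcal E(\Gamma)\in\mathcal V_0$. Finally, $f\mapsto(f,df)$ embeds $(\Gamma_{\bar0},*)$ in $\mathcal E(\Gamma)$.

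Thus $\phi$ exists, and its injectivity will imply $\mathcal St=\mathcal V_0$.

## 2. The associated graded algebra

Write $*$ for the product of $F$, and put
$$xy=\tfrac12(x*y+y*x),\qquad \{x,y\}=\tfrac13(x*y-y*x),\qquad D_{y,z}x=(xy)z-(xz)y.$$
The product $xy$ is a Jordan product, because $F$ is right alternative [ZSSS]. So each $D_{y,z}$ is a derivation of it, and
$$D_{y,z}=-D_{z,y},\qquad D_{y,z}x+D_{z,x}y+D_{x,y}z=0. \tag{2}$$
We also use the linearized Jordan identity $D_{x^2,y}=2D_{x,xy}$. Call $k$ *central* if $\{k,x\}=0$ for all $x$. Every bracket $\{x,y\}$ is central.

**Lemma 2.1.** *The following hold in $F$, with $k$ central:*
$$\{xy,z\}+\{yz,x\}+\{zx,y\}=0, \tag{3}$$
$$\{xy,z\}=x\{y,z\}+y\{x,z\}+\tfrac23(D_{y,z}x+D_{x,z}y), \tag{4}$$
$$D_{k,y}x=\tfrac12D_{x,y}k,\qquad \{kx,y\}=k\{x,y\}+D_{x,y}k=\{x,ky\}, \tag{5}$$
$$D_{x,y}\{x,y\}=-\{x,y\}^2, \tag{6}$$
$$D_{x^2,y}y-2xD_{x,y}y=\tfrac32\{x,y\}^2. \tag{7}$$

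*Proof.* Substitute $x*y=xy+\frac32\{x,y\}$ in the linearized right alternative law:
$$(xy)z+(xz)y-2x(yz)+\tfrac32\bigl(\{x,y\}z+\{x,z\}y+\{xy,z\}+\{xz,y\}+2\{yz,x\}\bigr)=0.$$
The cyclic sum of this equation gives (3). Given (3), the equation itself is (4) with the variables renamed.

Putting $z=k$ in (4) gives $D_{y,k}x+D_{x,k}y=0$. With (2), this yields the first formula in (5). The expression for $\{kx,y\}$ then follows from (4). It is skew in $x,y$, so it also equals $\{x,ky\}$.

Put $c=\{x,y\}$ and $D=D_{x,y}$. The element $\{x^2,y\}=2xc+\frac43Dx$ is central, so (5) gives
$$\{Dx,y\}=-\tfrac32(c^2+Dc).$$
The right side is symmetric under $x\leftrightarrow y$. The left side is $\{x^2y,y\}-\{(xy)x,y\}$. By (3),
$$\{x^2y,y\}=\tfrac12\{x^2,y^2\},\qquad \{(xy)x,y\}=-\{(xy)y,x\}.$$
So the left side is skew under $x\leftrightarrow y$. Both sides therefore vanish, which proves (6).

Let $\kappa(x,y)$ be the left side of (7). By (2),
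$$\kappa(x,y)-\kappa(y,x)=2\bigl(D_{x,xy}y-D_{y,xy}x-D(xy)\bigr)=0.$$
By (4), $\{xy,y\}=yc+\frac23Dy$ and $\{xy,x\}=-xc-\frac23Dx$. Hence (4) with $z=xy$ reads
$$0=Dc+\tfrac13\bigl(\kappa(x,y)+\kappa(y,x)\bigr).$$
Now (7) follows from (6). ∎

Let $F^r$ be the span of all expressions in the operations $xy$ and $\{x,y\}$ that contain at least $r$ brackets. This filtration is finite in each degree. By (2),
$$3D_{y,z}x=(D_{y,z}x+D_{x,z}y)-(D_{z,y}x+D_{x,y}z).$$
So (4) shows that $D$ raises the filtration by one. Therefore
$$C=\bigoplus_{r\ge0}F^r/F^{r+1}$$
is a commutative associative algebra, with induced operations $\{x,y\}$ and $D_{y,z}x$ of degree one. **From now on $D$ denotes this induced operation.**

An identity whose terms all contain the same total number of brackets and symbols $D$ passes to $C$, by linearization. Thus brackets are central in $C$, each $D_{y,z}$ is a derivation, and (2), (3), (4), (6) hold. So does
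$$D_{Dx,y}+D_{x,Dy}=0\qquad(D=D_{x,y}), \tag{8}$$
which in $F$ expresses $[D,D_{x,y}]=0$.

Let $K$ be the set of central elements of $C$. Formula (5) holds for $k\in K$, with the same proof. It shows that $K$ is a unital subalgebra, since $\{kl,y\}=\{l,ky\}=0$ for $k,l\in K$. It then shows that $D_{x,y}K\subseteq K$.

Put $S=\operatorname{Sym}V$ and let $\mathfrak m$ be its augmentation ideal. The algebra $C$ is an $S$-algebra.

**Lemma 2.2.** *(a) In $C$, the expression $D_{x,y}z$ is a derivation in each of its three arguments.*

*(b) For $x,y\in V$ we have $\{x,y\}\{x^2,y\}\in\mathfrak mC$.*

*Proof.* (a) The right side of (7) has two brackets. So the linearization of (7) shows that in $C$ the sum $D_{x,y}z+D_{x,z}y$ is a derivation in $x$. The difference $D_{x,y}z-D_{x,z}y=-D_{y,z}x$ is also a derivation in $x$. Add the two, and use skew-symmetry for the argument $y$.

(b) Put $c=\{x,y\}$, $D=D_{x,y}$, and
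$$k=\{x^2,y\}=2xc+\tfrac43Dx,\qquad l=\{x,y^2\}=2yc+\tfrac43Dy.$$
By (8), $D_{k,y}+D_{x,l}=2D_{xc,y}+2D_{x,yc}$. Apply this to $x$, using (5) and part (a). Modulo $\mathfrak mC$ we get
$$\tfrac12Dk\equiv4c\,Dx\equiv3ck.$$
Linearizing (6) in the direction $x\mapsto x^2$ gives $2xDc+Dk=-2ck$, so $Dk\equiv-2ck$. Hence $8ck\equiv0$. ∎

## 3. Evaluating differential monomials in $C$

For $x,y\in C$, let $\langle x,y\rangle:K\to K$ be the operator $k\mapsto\{kx,y\}$. Call these operators *decomposable*, and let $\mathcal L$ be their span. Make $\mathcal L$ a $K$-module by $(lv)(k)=v(lk)$. By (5), $\langle x,y\rangle$ is skew in $x,y$, vanishes for $x\in K$, and satisfies $l\langle x,y\rangle=\langle lx,y\rangle$.

For $v\in\mathcal L$ put
$$\operatorname{div}v=v(1),\qquad D_vk=v(k)-k\,v(1).$$
For $v=\langle x,y\rangle$ these are $\{x,y\}$ and $D_{x,y}k$. So every $D_v$ is the restriction to $K$ of a derivation of $C$. It follows that
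$$D_{kv}=kD_v,\qquad \operatorname{div}(kv)=D_vk+k\operatorname{div}v.$$

**Lemma 3.1.** *(a) $(D_vk)w=(D_wk)v$ for all $v,w\in\mathcal L$ and $k\in K$.*

*(b) If $v$ is decomposable, then $(D_vk)v=0$ and $(\operatorname{div}v)v=0$.*

*(c) $\langle xy,z\rangle+\langle yz,x\rangle+\langle zx,y\rangle=0$.*

*Proof.* Since $xD_{x,y}k=\frac12D_{x^2,y}k\in K$, we have $(D_{x,y}k)\langle x,z\rangle=0$. So $(D_{x,y}k)\langle z,u\rangle$ is alternating in $x,y,z,u$. This gives (a) and the first part of (b).

Identity (6) says that $\operatorname{div}((\operatorname{div}v)v)=0$ for decomposable $v$. Apply it to the decomposable operator $kv$. By the first part of (b), $\operatorname{div}(kv)\,kv=k^2(\operatorname{div}v)v$. So the operator $(\operatorname{div}v)v$ kills every square $k^2$. Squares span the unital algebra $K$, which proves (b).

Part (c) follows from (3), (5) and Lemma 2.2(a). ∎

Let $\Omega$ be the span of the $K$-linear maps $\mathcal L\to K$ of the form $v\mapsto lD_vk$, with $k,l\in K$. By Lemma 3.1, every $\omega\in\Omega$ satisfies
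$$\omega(v)w=\omega(w)v, \tag{9}$$
$$\omega(v)v=0,\qquad(\operatorname{div}v)\,\omega(v)=0\qquad(v\text{ decomposable}). \tag{10}$$

Put $\mathcal T_0=K$. For $p\ge1$, let $\mathcal T_p$ consist of the symmetric $p$-linear maps $\mathcal L^p\to K$ that belong to $\Omega$ in each argument and vanish whenever two arguments are the same decomposable operator. For $\alpha\in\mathcal T_p$ and $\beta\in\mathcal T_q$ define
$$(\alpha\beta)(v_1,\dots,v_{p+q})=\alpha(v_1,\dots,v_p)\,\beta(v_{p+1},\dots,v_{p+q}).$$
For $\omega_1,\omega_2\in\Omega$, the expression $\omega_1(v)\omega_2(w)=\omega_2(\omega_1(v)w)$ is symmetric in $v,w$ by (9). By (10), it vanishes when $v=w$ is decomposable. So $\mathcal T=\bigoplus_p\mathcal T_p$ is a commutative associative algebra.

Define
$$\begin{aligned}
(\nabla\alpha)(v_0,\dots,v_p)&=D_{v_0}\bigl(\alpha(v_1,\dots,v_p)\bigr)-\sum_{i=1}^p(\operatorname{div}v_i)\,\alpha(v_0,\dots,\widehat{v_i},\dots,v_p)\\
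&=\operatorname{div}\bigl(\alpha(v_1,\dots,v_p)v_0\bigr)-\sum_{i=0}^p(\operatorname{div}v_i)\,\alpha(v_0,\dots,\widehat{v_i},\dots,v_p).
\end{aligned}$$
The second expression is symmetric by (9). By (10), it vanishes when $v_0=v_1$ is decomposable. The first expression belongs to $\Omega$ as a function of $v_0$. Hence $\nabla\alpha\in\mathcal T_{p+1}$. The first expression also shows that $\nabla$ is a derivation of $\mathcal T$.

Let $\iota_w$ insert $w$ as an argument. For $\deg\alpha\ge1$, the definitions give
$$\iota_w(\alpha\beta)=(\iota_w\alpha)\beta,\qquad \nabla\iota_w\alpha=\iota_w\nabla\alpha+(\operatorname{div}w)\alpha. \tag{11}$$

For a vector space $E$, let $\mathcal R(E)$ be the free commutative differential algebra on $\Lambda^2E$. Its generators are $v^{(k)}$, linear in $v\in\Lambda^2E$. Give $v^{(k)}$ *weight* $k-1$. Subscripts on $\mathcal R$ denote weight. Let $\mathcal P$ be the differential ideal generated by all $(f\wedge g)^2$.

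Now take $\mathcal R=\mathcal R(\mathfrak m)$, and map $\Lambda^2\mathfrak m$ to $\mathcal L$ by $f\wedge g\mapsto\langle f,g\rangle$. On monomials of nonnegative weight define
$$\Psi\bigl(v_1^{(k_1+1)}\cdots v_a^{(k_a+1)}w_1\cdots w_b\bigr)=\iota_{w_1}\cdots\iota_{w_b}\prod_{i=1}^a\nabla^{k_i}(\operatorname{div}v_i).$$
By (11), $\Psi:\mathcal R_{\ge0}\to\mathcal T$ is a homomorphism of graded differential algebras. Also $\Psi(wR)=\iota_w\Psi(R)$ when $R$ has positive weight. In particular $\Psi(\mathcal R_0)\subseteq K$, and
$$\Psi((f\wedge g)')=\{f,g\},\qquad \Psi((f\wedge g)R')=D_{f,g}\Psi(R)\quad(R\in\mathcal R_0). \tag{12}$$

The *excess* of a homogeneous $f\in\mathfrak m$ is $|f|=\deg f-1$. We extend it additively to wedges and products, and let differentiation preserve it. Define two more ideals of $\mathcal R$:

* $\mathcal Z$ is the differential ideal generated by all $fg\wedge h+gh\wedge f+hf\wedge g$.
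* $\mathcal I$ is the ordinary ideal generated by the $v^{(k)}$ with $v$ homogeneous and $k<|v|$.

The ideals $\mathcal P,\mathcal Z,\mathcal I$ are homogeneous for both weight and excess.

**Proposition 3.2.** *The induced map $\bar\Psi:\mathcal R_0\to C/\mathfrak mC$ is surjective. It vanishes on $\mathcal R_0\cap(\mathcal P+\mathcal Z+\mathcal I)$.*

*Proof.* For $k,l\in K$, formula (5) gives $\{kf,lg\}=kl\{f,g\}+D_{f,g}(kl)$. So by (12) the subalgebra $S\,\Psi(\mathcal R_0)$ is closed under the bracket. It contains $V$, hence equals $C$. This proves surjectivity.

*The ideal $\mathcal Z$.* Its generators map to zero in $\mathcal L$, by Lemma 3.1(c).

*The ideal $\mathcal P$.* Consider $(v^2)^{(j)}R$, where $v=f\wedge g$ and $R$ is a monomial of weight $2-j$. For $j=0$ its image is $\Psi(R)(v,v)=0$. For $j=1$ its image is $2(\operatorname{div}v)\Psi(R)(v)$, which is zero by (10). For $j\ge2$, identity (6) gives $\Psi((v^2)'')=0$, and hence $\Psi((v^2)^{(j)})=0$. Multiply by the images of the differentiated factors of $R$, and then insert its undifferentiated factors. The result is $\Psi((v^2)^{(j)}R)=0$.

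*The ideal $\mathcal I$.* Let $v=f\wedge g$, with $f,g$ monomials and $|v|\ge1$. Lemma 2.2(a) gives $D_{f,g}C\subseteq\mathfrak m^{|v|}C$. So for $R\in\mathcal R_1$,
$$\Psi(vR)=\Psi(R)(v)\in K\cdot D_vK\subseteq\mathfrak mC.$$
Induction using (4) and Lemma 2.2(a) gives $\{f,g\}\in\mathfrak m^{|v|-1}C$. A derivation of $C$ lowers the $\mathfrak m$-adic order by at most one. So for $1\le k<|v|$, all values of $\nabla^{k-1}(\operatorname{div}v)$ lie in $\mathfrak m^{|v|-k}C\subseteq\mathfrak mC$. The image of a weight-zero monomial containing $v^{(k)}$ is a multiple of such a value. ∎

## 4. From pairs to single variables

Let $\mathcal A(E)$ be the exterior algebra on symbols $[f]^{(k)}$, linear in $f\in E$, with its natural even derivation. Give $[f]^{(k)}$ weight $k-\frac12$. There is a weight-preserving differential homomorphism
$$\mu:\mathcal R(E)\to\mathcal A(E),\qquad f\wedge g\mapsto[f][g].$$
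Let $\mathcal Q=\mathcal Q(E)$ be its image. In any differential algebra write $u(t)=\sum_k u^{(k)}t^k/k!$. The map $u\mapsto u(t)$ is multiplicative.

We first find the kernel of $\mu$. The answer is closely related to known results on Cohen–Macaulay subspace arrangements [BCES] and on arc spaces of Veronese embeddings [DF]. We give a direct proof, by an induction in the style of Garsia and Procesi [GP].

Let $\alpha\in\{0,1,2\}^r$ and $N=\sum\alpha_j$. Let $W_\alpha$ be the set of maps $w:\{1,\dots,N\}\to\{1,\dots,r\}$ with fibres of sizes $\alpha_1,\dots,\alpha_r$. Write $w\sim_{ij}w'$ if $w$ and $w'$ have the same fibres over all indices other than $i,j$. Call $\Theta:W_\alpha\to\Phi[y_1,\dots,y_r]$ *admissible* if the following hold whenever $w\sim_{ij}w'$:

(i) $\Theta(w)\equiv\Theta(w')$ modulo $y_i-y_j$.

(ii) If $\alpha_i=\alpha_j=2$, then $\Theta(w)+\Theta((ij)w)\equiv\Theta(w')+\Theta((ij)w')$ modulo $(y_i-y_j)^2$.

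**Lemma 4.1.** *A function $\Theta$ is admissible if and only if there is a polynomial $P(t_1,\dots,t_N;y)$ with $\Theta(w)=P(y_{w(1)},\dots,y_{w(N)};y)$ for all $w$.*

*Proof.* A function of this form clearly satisfies (i). For (ii), expand $P$ in the four relevant variables $t_a$ about $(y_i+y_j)/2$. The linear terms cancel in each sum.

For the converse, use induction on $N$. The case $N=0$ is trivial. Renumber so that $\alpha_1\ge\alpha_2\ge\cdots$. For $\alpha_j>0$, let $W^j$ be the set of $w$ with $w(N)=j$. Identify it with $W_\beta$, where $\beta$ is obtained from $\alpha$ by lowering $\alpha_j$ by one.

Suppose that $\Theta$ vanishes on $W^1,\dots,W^{j-1}$. By (i), its restriction to $W^j$ is $\Theta_1\prod_{i<j}(y_j-y_i)$ for a polynomial-valued function $\Theta_1$. We check that $\Theta_1$ is admissible.

For a pair of indices not of the form $(i,j)$ with $i<j$, the conditions are inherited from $\Theta$, because the product is coprime to the modulus. For a pair $(i,j)$ with $i<j$, only (i) is required, since $\beta_j\le1$. If $\alpha_j=1$, it is trivial. If $\alpha_j=2$, then $\alpha_i=2$, and $\Theta$ vanishes at $(ij)w$ and $(ij)w'$. So (ii) for $\Theta$ gives (i) for $\Theta_1$.

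By induction, $\Theta_1$ is represented by a polynomial $P_1$. Subtract from $\Theta$ the function represented by $P_1\prod_{i<j}(t_N-y_i)$. The difference is admissible and vanishes on $W^1,\dots,W^j$. Doing this for $j=1,2,\dots$ finishes the proof. ∎

**Proposition 4.2.** $\ker\mu=\mathcal P$.

*Proof.* Clearly $\mathcal P\subseteq\ker\mu$. Everything is functorial in $E$. So it suffices to consider the component that is multilinear in basis vectors $e_1,\dots,e_{2r}$ and has a fixed number of derivatives. Let $\ell$ be a linear functional on this component that vanishes on $\mathcal P$, extended by zero to the other components. We show that $\ell$ factors through $\mu$.

For $w\in W_{(2,\dots,2)}$ with $w^{-1}(j)=\{a_j,b_j\}$, put
$$\Theta(w)=\operatorname{sgn}(a_1,b_1,\dots,a_r,b_r)\ \ell\Bigl(\prod_j(e_{a_j}\wedge e_{b_j})(y_j)\Bigr).$$
Then $\Theta(\sigma w)=\sigma\Theta(w)$ for $\sigma\in S_r$. Linearizing $(f\wedge g)^2$ shows that $(f_1\wedge f_2)(f_3\wedge f_4)$ is alternating modulo $\mathcal P$. This gives (i). The difference of the two sides of (ii) is symmetric in $y_i,y_j$ and vanishes at $y_i=y_j$. So it is divisible by $(y_i-y_j)^2$, and $\Theta$ is admissible.

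Take $P(t;y)$ from Lemma 4.1. By equivariance we may average over $S_r$ and assume that $P$ is symmetric in $y$. Express it through the power sums $\sum_jy_j^k$, and replace each of them by $\frac12\sum_at_a^k$. This gives a polynomial $P(t)$ that still represents $\Theta$. Define $\tilde\ell$ by
$$\tilde\ell\bigl([e_1](t_1)\cdots[e_{2r}](t_{2r})\bigr)=P(t). \tag{13}$$
Then $\ell=\tilde\ell\mu$. ∎

**Lemma 4.3.** *In $\mathcal A=\mathcal A(E)$:*

*(a) $\mathcal A_{-j}\subseteq\mathcal Q$ for every integer $j\ge1$.*

*(b) $\mathcal A_0=\mathcal Q_0+\sum_{y\in E}\mathcal Q_0\,[y]'[y]$.*

*Proof.* We omit the square brackets. Put $M=\mathcal Q_0E$. The identity
$$2x'yz=(xy)'z-(xz)'y-x(yz)'$$
shows that $E'EE\subseteq M$. Therefore $E'E\,M\subseteq M$ and $M'EE\subseteq M$.

We claim that $x^{(k)}y_1\cdots y_{2k}\in M$ for all $k$. By induction, the element
$$(x^{(k-1)}y_1\cdots y_{2k-2})'\,y_{2k-1}y_{2k}$$
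lies in $M'EE$. Every term of its expansion other than $x^{(k)}y_1\cdots y_{2k}$ lies in $E'E\,M$. This proves the claim.

The algebra $\mathcal A_0$ is generated by the elements $x^{(k)}y_1\cdots y_{2k-1}$, $k\ge1$. So $\mathcal A_0E=M$. Hence $\mathcal A_{-j}=\mathcal A_0E^{2j}=\mathcal Q_0E^{2j}\subseteq\mathcal Q$, which is (a).

It also follows that $\mathcal Q_0E'E=\mathcal A_0E'E$ is an ideal of $\mathcal A_0$. Modulo this ideal, the generator $x^{(k)}y_1\cdots y_{2k-1}$ equals $(x^{(k-1)}y_1\cdots y_{2k-1})'$, which lies in $\mathcal Q_0$ by (a). So $\mathcal A_0=\mathcal Q_0+\mathcal Q_0E'E$. Finally, $E'E$ is spanned by the elements $(xy)'$ and $y'y$. ∎

## 5. Relations between differentials

From now on $\mathcal A=\mathcal A(\mathfrak m)$ and $\mathcal Q=\mathcal Q(\mathfrak m)$. Give $[f]^{(k)}$ excess $|f|$. Consider the differential homomorphism
$$\nu:\mathcal A\to\Gamma,\qquad[f]\mapsto df.$$
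Its kernel contains the differential ideal $\mathcal J$ generated by the elements
$$\rho(f,g,h)=[fg][h]+[gh][f]+[hf][g].$$
Call a monomial *balanced* if its weight and excess add up to zero. Let $\mathcal B$ be the span of the balanced monomials.

**Proposition 5.1.** $\mathcal B\cap\ker\nu=\mathcal B\cap\mathcal J$.

*Proof.* All spaces in the statement are functors of $V$ of the form $\bigoplus_nM_n\otimes_{S_n}V^{\otimes n}$, and all maps come from maps of $S_n$-modules. They therefore extend, with the usual sign rule, to superspaces $V$. This extension preserves kernels, images and direct sum decompositions.

Take $V=Y\oplus\Phi\xi$, where $Y$ is even with basis $y_1,\dots,y_s$, and $\xi$ is odd. Now $\xi^2=0$ in $S$. The algebra $\mathcal A$ is free supercommutative on the $[f]^{(k)}$, where $f$ runs over the monomials of $\mathfrak m$ and $[f]$ has parity opposite to that of $f$. Put
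$$\zeta=[\xi],\qquad\eta_i=[y_i],\qquad\beta_i=[y_i\xi].$$
The elements $\zeta,\beta_i$ are even and the $\eta_i$ are odd. Let $\mathcal G$ be the differential subalgebra they generate.

*Step 1: $\nu$ is injective on $\mathcal G$.* In $\Gamma$, set all $\xi^{(k)}$ equal to zero and keep the generators $d\xi^{(k)}$. The images of $\zeta,\eta_i,\beta_i$ become $d\xi,\ dy_i,\ y_i\,d\xi$. These elements and their derivatives generate a free supercommutative algebra. Indeed, $d\xi$ is an even variable, and $(y_i\,d\xi)^{(k)}$ equals $y_i^{(k)}d\xi$ plus terms with lower derivatives of $y_i$.

*Step 2: reduction to $\mathcal G$.* For a generator $z=[f]^{(k)}$ put $\ell(z)=k+|f|$. The only generators with $\ell(z)=0$ are $\zeta$ and the $\eta_i$. For all other generators we claim that
$$\zeta^{\ell(z)}z\in\mathcal G+\mathcal J,\qquad\text{and}\qquad\zeta^{\ell(z)-1}z\in\mathcal G+\mathcal J\ \text{ if }\xi\text{ divides }f. \tag{14}$$
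This is clear for $f=\xi$. For a nonconstant monomial $g$ in the $y_i$, the relations $\rho(y_i,g,\xi)$ and $\rho(y_i,g\xi,\xi)$ give
$$\zeta[y_ig]\equiv\pm\eta_i[g\xi]\pm\beta_i[g],\qquad\zeta[y_ig\xi]\equiv\pm\beta_i[g\xi]\pmod{\mathcal J}.$$
By induction on $p=\deg g$, both $\zeta^{p-1}[g]$ and $\zeta^{p-1}[g\xi]$ lie in the differential subalgebra $\mathcal G+\mathcal J$. This is (14) for $k=0$. The general case follows from
$$\zeta^{a+1}z'=\zeta(\zeta^az)'-a\zeta'(\zeta^az).$$

*Step 3: invariants.* The elements of $\mathfrak{gl}(V)$ that send one $y_i$ to $\xi$ and kill the other basis vectors act on $\mathcal A$, up to sign, as the odd derivations
$$\delta_i[f]^{(k)}=[\xi\,\partial f/\partial y_i]^{(k)}.$$
A superscript $\delta$ will denote their common kernel. We have $\delta_i\zeta=0$, $\delta_i\eta_i=\zeta$, and $\delta_i\eta_j=0$ for $j\ne i$. Also $\delta_i\delta_jz=0$ for every generator $z$.

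For each generator $z$ with $\ell(z)\ge1$ put
$$\hat z=z-\zeta^{-1}\sum_i\eta_i\,\delta_iz\ \in\mathcal A[\zeta^{-1}].$$
Then $\delta_j\hat z=0$ for all $j$. This change of variables is triangular, so $\zeta^{\pm1}$, the $\eta_i$ and the $\hat z$ freely generate $\mathcal A[\zeta^{-1}]$. In these coordinates $\delta_i=\zeta\,\partial/\partial\eta_i$. The invariants are therefore the polynomials in $\zeta^{\pm1}$ and the $\hat z$.

The sum of weight and excess is $-\frac12$ for $\zeta$, and $\ell(z)-\frac12$ for $\hat z$. So $\mathcal B^\delta$ is generated by the elements
$$\zeta^{2\ell(z)-1}\hat z=\zeta^{2\ell(z)-1}z-\sum_i\eta_i\,\zeta^{2\ell(z)-2}\delta_iz. \tag{15}$$
Here $\delta_iz$ is a multiple of a generator with the same value of $\ell$ whose monomial is divisible by $\xi$. Since $2\ell-1\ge\ell$ and $2\ell-2\ge\ell-1$, formula (14) gives
$$\mathcal B^\delta\subseteq\mathcal G+\mathcal J. \tag{16}$$

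*Step 4.* Suppose that the proposition fails. By complete reducibility, $\mathcal B\cap\ker\nu$ has a nonzero subfunctor $U$, homogeneous of some degree $n$, with $U\cap\mathcal J=0$. Take $s\ge n$, and choose a nonzero $u\in U(V)$ that is homogeneous in $\xi$ of the largest possible degree. All $\delta_i$ kill $u$. By (16), $u=g+j$ with $g\in\mathcal G$ and $j\in\mathcal J$. Then $\nu(g)=0$, so $g=0$ by Step 1. Thus $u\in U\cap\mathcal J=0$, a contradiction. ∎

## 6. Proof of Theorem 1

We return to an ordinary vector space $V$. In $(\Gamma_{\bar0},*)$, the Jordan product and the bracket are
$$f\circ g=fg+\tfrac12\bigl((df)'dg-df(dg)'\bigr),\qquad\{f,g\}=(df\,dg)'. \tag{17}$$
Grade $\Gamma$ by the total number of primes. Then $\phi(F^r)$ lies in degrees at least $r$. So $\phi$ induces an $S$-algebra homomorphism $\gamma:C\to\Gamma$, for the ordinary product of $\Gamma$, which preserves brackets. It suffices to prove that $\gamma$ is injective.

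*Step 1: $\gamma\Psi=\nu\mu$ on $\mathcal R_0$.* The two homomorphisms agree on each $v'$. Suppose that they agree on $R$, and put $h=\nu\mu(R)$. Then $dh=0$. For $v=f\wedge g$, formulas (5) and (12) give
$$\gamma\Psi(vR')=(h\,df\,dg)'-h(df\,dg)'=\nu\mu(vR').$$
The algebra $\mathcal R_0$ is generated by the elements $v_0^{(k+1)}v_1\cdots v_k$. The claim follows by induction on $k$ from
$$v_0^{(k+1)}v_1\cdots v_k=v_k\bigl(v_0^{(k)}v_1\cdots v_{k-1}\bigr)'-\sum_{i=1}^{k-1}v_i'\cdot v_0^{(k)}v_1\cdots\widehat{v_i}\cdots v_k.$$

*Step 2: a shift.* Define an algebra endomorphism $\sigma$ of $\mathcal R$, coefficientwise, by
$$\sigma(v(t))=t^{|v|}v(t)\qquad(v\in\Lambda^2\mathfrak m\text{ homogeneous}).$$
It is surjective with kernel $\mathcal I$. It preserves excess and lowers weight by the excess. Hence $\mu\sigma(\mathcal R_0)=\mathcal Q\cap\mathcal B$.

Each of the ideals $\mathcal P,\mathcal Z$ is generated by the coefficients of series $p(t)$, where $p$ is homogeneous in excess and contains no derivatives. For such $p$ we have $\sigma(p(t))=t^{|p|}p(t)$. So $\sigma(\mathcal P)=\mathcal P$ and $\sigma(\mathcal Z)=\mathcal Z$.

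If $R\in\mathcal R_0$ and $\mu\sigma(R)\in\mu(\mathcal Z)$, then Proposition 4.2 gives $R\in\mathcal P+\mathcal Z+\mathcal I$. By Proposition 3.2, $\bar\Psi(R)=0$. So there is an algebra homomorphism
$$\psi:\mathcal Q\cap\mathcal B\to C/\mathfrak mC,\qquad\psi\mu\sigma=\bar\Psi,$$
and it vanishes on $\mu(\mathcal Z)\cap\mathcal B$. By Lemma 2.2(b), it also vanishes on
$$\mu\sigma\bigl((x\wedge y)'(x^2\wedge y)'\bigr)=([x][y])'[x^2][y]=[x^2][x]\,[y]'[y]\qquad(x,y\in V). \tag{18}$$

*Step 3: $\mathcal B\cap\mathcal J\subseteq\ker\psi$.* The space $\mathcal B\cap\mathcal J$ is spanned by balanced elements $\rho(f,g,h)^{(k)}M$, where $f,g,h,M$ are monomials. Such an element has excess $m\ge1$, and $M$ has weight $1-k-m$.

If $k+m\ge2$, then $M\in\mathcal Q$ by Lemma 4.3(a). So the element lies in $\mu(\mathcal Z)\cap\mathcal B$.

Otherwise $k=0$ and $m=1$. Then $f,g,h\in V$ and $M\in\mathcal A(V)_0$. By polarization, $\rho(f,g,h)$ is a linear combination of elements $[x^2][x]$ with $x\in V$. By Lemma 4.3(b), $[x^2][x]M$ is the sum of an element of $\mu(\mathcal Z)\cap\mathcal B$ and multiples of elements (18) by elements of $\mathcal Q(V)_0\subseteq\mathcal Q\cap\mathcal B$. So $\psi$ kills it.

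*Step 4: the map $C/\mathfrak mC\to\Gamma/\mathfrak m\Gamma$ is injective.* Define an algebra endomorphism $\sigma_\Gamma$ of $\Gamma$ by
$$x_i(t)\mapsto t\,x_i(t),\qquad(dx_i)(t)\mapsto(dx_i)(t).$$
Its kernel is $\mathfrak m\Gamma$. For homogeneous $f\in\mathfrak m$ it sends $(df)(t)$ to $t^{|f|}(df)(t)$. So by Step 1,
$$\sigma_\Gamma\gamma\Psi=\nu\mu\sigma\quad\text{on }\mathcal R_0. \tag{19}$$
Suppose that $\gamma\Psi(R)\in\mathfrak m\Gamma$. Then $\mu\sigma(R)\in\mathcal B\cap\ker\nu$. Proposition 5.1 and Step 3 give $\bar\Psi(R)=\psi\mu\sigma(R)=0$. Since $\bar\Psi$ is surjective, the claim follows.

*Step 5.* Choose multihomogeneous elements $e_j\in C$ whose classes form a basis of $C/\mathfrak mC$. By induction on degree, they generate $C$ as an $S$-module. Suppose that $\sum_jf_j\gamma(e_j)=0$, where the $f_j\in S$ are not all zero. Let $p$ be the lowest degree occurring in the $f_j$. Since $\Gamma$ is a free $S$-module,
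$$\mathfrak m^p\Gamma/\mathfrak m^{p+1}\Gamma\cong\operatorname{Sym}^pV\otimes\Gamma/\mathfrak m\Gamma.$$
The image of our relation in this space contradicts Step 4. So the $\gamma(e_j)$ are independent over $S$. Hence $\gamma$, and therefore $\phi$, is injective.

Part (a) now follows from §1. Part (c) follows from (a) and the primeness of the monster ([P1]; see also [PS, Corollary 6.4]). For (b), let $A$ be a prime nonassociative (−1,1)-algebra. Hentzel proved that such an algebra is strongly (−1,1); see [PS, proof of Lemma 6.5]. Together with Theorem B(a) of [PS], this gives $\mathcal V_0\subseteq\operatorname{Var}A\subseteq\mathcal St=\mathcal V_0$. ∎

## 7. Proof of Theorem 2

Write $\mathbb S_\lambda$ for the Schur functor of shape $\lambda$, and $\operatorname{ch}$ for the multigraded Hilbert series. By (19) and Steps 4–5 of §6, there is an isomorphism of multigraded spaces
$$F\cong S\otimes\nu(\mathcal Q\cap\mathcal B).$$
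The part of $\mathcal B$ of positive excess lies in $\mathcal Q$, by Lemma 4.3(a). The part of excess zero is $\mathcal A(V)_0$, and $\nu$ is injective on it. Also, $\nu$ carries excess to degree in the even generators of $\Gamma$. So with $H=\nu(\mathcal B)$,
$$\operatorname{ch}F=\prod_i(1-t_i)^{-1}\Bigl(\operatorname{ch}H-\operatorname{ch}\bigl(\mathcal A(V)_0/\mathcal Q(V)_0\bigr)\Bigr). \tag{20}$$

**Lemma 7.1.** $\mathcal A(V)_0/\mathcal Q(V)_0\cong\bigoplus_{r\ge1}\mathbb S_{(2,1^{2r-2})}V$.

*Proof.* By Lemma 4.3(b), the quotient is spanned by the elements $[y]'[y]\,\mu(R)$, where $R$ is a monomial of weight zero. If $R$ has an undifferentiated factor $v$, then $[y]'[y]\,\mu(v)\in\mathcal Q(V)$ by Lemma 4.3(a). So in degree $2r$ we may take $R=v_1'\cdots v_{r-1}'$.

Modulo terms with an undifferentiated factor, $v_i'v_j'$ equals $\frac12(v_iv_j)''$. The image of the latter under $\mu$ is alternating in its four vector arguments. So the degree $2r$ part is a quotient of $\operatorname{Sym}^2V\otimes\Lambda^{2r-2}V$. For $r=1$ this is $\mathbb S_{(2)}V$. For $r\ge2$ it is $\mathbb S_{(2,1^{2r-2})}V\oplus\mathbb S_{(3,1^{2r-3})}V$. The highest weight vector of the second summand maps to zero, because $[y]'[y]([y][z])'=0$.

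To see that the quotient is nonzero, take the polynomial
$$P(t)=[u^r]\ (1-ut_1)^{-1}\prod_{a=1}^{2r}(1-ut_a)^{1/2},$$
which is one of Dunkl's singular polynomials. It is homogeneous of degree $r$, and its coefficient of $t_1^r$ is nonzero. It vanishes when the $t_a$ coincide in pairs, since the series is then a polynomial of degree at most $r-1$ in $u$. So (13) defines a nonzero functional on $\mathcal A(V)_0$ that kills $\mathcal Q(V)_0$. ∎

Write $H=\bigoplus_\lambda m_\lambda\mathbb S_\lambda$, and evaluate it on $V=Y\oplus\Phi\xi$ as in §5. Complete reducibility gives $H^\delta=\nu(\mathcal B^\delta)$. The algebra $\mathcal G$ is stable under the $\delta_i$, and $\nu$ is injective on it. So (16) gives $H^\delta\cong(\mathcal G\cap\mathcal B)^\delta$.

Apply the computation leading to (15) to $\mathcal G$. It shows that $H^\delta$ is free supercommutative on the elements
$$\zeta^{2k-1}\zeta^{(k)},\qquad\zeta^{2k-1}\eta_i^{(k)}-\zeta^{2k-2}\zeta^{(k)}\eta_i,\qquad\zeta^{2k-1}\beta_i^{(k-1)}\qquad(k\ge1).$$
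Only the middle family is odd. Let $q$ record the degree in $\xi$, and $t_i$ the degree in $y_i$. The Hilbert series of $H^\delta$ is then
$$h(t;q)=\prod_{k\ge1}\left(\frac1{1-q^{2k}}\prod_i\frac{1+t_iq^{2k-1}}{1-t_iq^{2k}}\right).$$

Each nonzero $\mathbb S_\lambda V$ is an irreducible $\mathfrak{gl}(V)$-module [BR]. An invariant of $\xi$-degree $j$ generates a submodule whose $\xi$-degrees are at most $j$. So $(\mathbb S_\lambda V)^\delta$ is the component of top $\xi$-degree. By the branching rule, this degree is the length $N(\lambda)$ of the first column of $\lambda$. The component is $\mathbb S_{\lambda^-}Y$, where $\lambda^-$ is $\lambda$ without its first column. Thus
$$h(t;q)=\sum_\lambda m_\lambda\,q^{N(\lambda)}s_{\lambda^-}(t).$$

Expand the dual Jacobi–Trudi determinant [M, I.3 and I.5] along its first row. With $e_j$ the elementary symmetric functions, this gives
$$s_\lambda(t)=\sum_{j\ge0}(-1)^je_{N(\lambda)+j}(t)\,s_{\lambda^-/(j)}(t)=[q^0]\Bigl(q^{N(\lambda)}s_{\lambda^-}(t,-q)\prod_i(1+t_iq^{-1})\Bigr).$$
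Here $(t,-q)$ means that $-q$ is adjoined to the variables $t_i$. Adjoining it multiplies $h(t;q)$ by $\prod_{k\ge1}(1-q^{2k})/(1+q^{2k+1})$. Summing over $\lambda$, we get
$$\operatorname{ch}H=[q^0]\left(\Pi(q)\prod_i\Bigl((1+t_iq^{-1})\prod_{k\ge1}\frac{1+t_iq^{2k-1}}{1-t_iq^{2k}}\Bigr)\right).$$
Together with (20) and Lemma 7.1, this is the stated Hilbert series.

The coefficient of $t_1\cdots t_n$ in its first term is $[q^0]\,\Pi(q)(q^{-1}+1+q+\cdots)^n$. For $n\ge2$, the coefficient in its second term is
$$\sum_{r\ge1}\binom n{2r}(2r-1)=(n-2)2^{n-2}+1.$$
This gives the formula for $c_n$.

Finally, the ratio of $[q^{n-j}](1-q)^{-n}$ to $\binom{2n-1}n$ is at most $2^{1-j}$, and tends to $2^{-j}$ as $n\to\infty$. The series $\Pi(q)$ converges absolutely for $|q|<1$. Dominated convergence gives $c_n\sim\Pi(\frac12)\binom{2n-1}n$, which is the stated asymptotic formula. ∎

## 8. Proof of Theorem 3

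By Theorem 1, $A_0$ generates $\mathcal St$. So $A^{(+)}\in J\mathcal V_0$ for every $A\in\mathcal St$.

**(a)** Skosyrskii's algebra has the form $A^{(+)}$, where $A$ is the even part of a strongly (−1,1)-superalgebra of vector type [PS, proof of Proposition 8.5]. Hence $\mathcal V_{Skos}\subseteq J\mathcal V_0$. The reverse inclusion is part of that proposition.

**(b)** First suppose that $\Phi$ contains a primitive cube root of unity $\omega$. Let $J_3\in J\mathcal V_0$ be the nonunital subalgebra of $(\Gamma_{\bar0},\circ)$ generated by three variables $x,y,z$. Put $\tau(f,g,h)=f'\,dg\,dh$. Formula (17) gives
$$(f\circ g)\circ h-(f\circ h)\circ g=\tau(f,g,h)-\tfrac12\tau(g,h,f)-\tfrac12\tau(h,f,g).$$
So the Jordan associators of $f,g,h$, taken in all orders, span the same space as the differences of these three values of $\tau$.

For scalars with $a+b+c=0$, it follows that
$$T=a\,\tau(x,y,z)+b\,\tau(y,z,x)+c\,\tau(z,x,y)$$
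belongs to $J_3$. Consider the linearly independent elements
$$P=x'\,dx\,dy\,(dy)'\,dz,\qquad Q=y'\,dx\,dy\,dz\,(dx)'.$$
Direct multiplication gives
$$\tau(T,x,y)=aP+bQ,\qquad\tau(x,y,T)=-bP,\qquad\tau(y,T,x)=-aQ,$$
$$\{x,y\}\circ T=-(aP+bQ). \tag{21}$$
Taking $(a,b,c)=(1,0,-1)$ shows that $P,Q\in J_3$.

Now fix $(a,b,c)=(1,\omega,\omega^2)$. The associators of $T,x,y$ then span only the line through $Q-\omega P$. This line does not contain $u=P+\omega Q$.

Let $I$ be the ideal of $J_3$ generated by $T$. Its component of multidegree $(2,2,1)$ is spanned by
$$T\circ(x\circ y),\qquad(T\circ x)\circ y,\qquad(T\circ y)\circ x.$$
In each of these elements, the part with exactly one prime is $Txy\ne0$. The element $u$ has no such part. So a combination equal to $u$ would have coefficient sum zero, and would be a combination of associators of $T,x,y$. Hence $u\notin I$.

Let $J$ be the quotient of $J_3$ by $I$ and by all elements of degree at least 6. It is a finite-dimensional nilpotent algebra in $J\mathcal V_0$, and the class of $u$ is nonzero.

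Consider any homomorphism $J\to A^{(+)}$ with $A\in\mathcal St$. By Theorem 1, the subalgebra of $(\Gamma_{\bar0},*)$ generated by $x,y,z$ is free in $\mathcal St$. So the composite $J_3\to A^{(+)}$ extends to a homomorphism from this subalgebra to $A$. The extension kills $T$, and therefore kills $u$ by (21). Thus $J\to A^{(+)}$ is not injective.

If $\omega\notin\Phi$, construct $J$ over $\Phi'=\Phi(\omega)$ and regard it as a $\Phi$-algebra. It still lies in $J\mathcal V_0$. An embedding in $A^{(+)}$ would give a $\Phi'$-embedding of $J\otimes_\Phi\Phi'$ in $(A\otimes_\Phi\Phi')^{(+)}$. This is impossible, because the $\Phi'$-algebra $J$ is a direct summand of $J\otimes_\Phi\Phi'$. ∎
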